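\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\mc}{-\!\!\!\!\circ\!\!\!\!-}
\DeclareMathOperator{\ath}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Secret Key Generation with Unboundedly Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tyagi expressed the least rate $R_{SK}$ of public communication that attains the secret key capacity as a limit over the number of rounds of interaction. We evaluate this limit in closed form for binary sources. For these sources we also determine the whole tradeoff between key rate and communication rate, in terms of one explicit ordinary differential equation. For the binary symmetric source a single message is optimal at every rate, which proves a conjecture of Liu, Cuff and Verd\'u. For a binary source of full support in which neither conditional law is a binary symmetric channel, no finite number of rounds is optimal at any positive rate up to $R_{SK}$, and the least $r$-round rate exceeds $R_{SK}$ by $\Theta(r^{-2})$. For arbitrary finite alphabets we bound this excess by $O(r^{-1}\log r)$, with an explicit constant. This gives a computable characterization of $R_{SK}$ and of the tradeoff.
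\end{abstract}

\section{Introduction}
Two terminals observe i.i.d.\ repetitions of finite-valued random variables (rvs) $X$ and $Y$, and talk over a public channel in order to agree on a secret key (SK). With unrestricted communication the best key rate is $I(X\wedge Y)$ \cite{Mau,AC}. Csisz\'ar and Narayan \cite{CN} asked for the least communication rate $R_{SK}$ with which this key rate can be reached. Tyagi \cite{Tya} showed that $R_{SK}$ is the interactive common information minus $I(X\wedge Y)$, and gave a formula with $r$ auxiliary rvs for protocols of $r$ rounds. He left open a computable characterization of the limit $r\to\infty$, and the largest key rate $C(\rho)$ at communication rates $\rho<R_{SK}$.

Liu, Cuff and Verd\'u \cite{LCV} extended the $r$-round formula to all $\rho$ and described its limit as a separately concave envelope. For dependent binary rvs they showed that one message attains $R_{SK}$ exactly when one of the two conditional laws is a binary symmetric channel (BSC). They conjectured that, for the binary symmetric source, one message attains $C(\rho)$ for every $\rho$, and proved this in the limit $\rho\to0$. Golowich and Sudan \cite{GS} separated $r$ rounds from $r+2$ rounds, using sources whose alphabets grow with $r$. These works lead to the following question:

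{\it What are $R_{SK}$ and $C(\rho)$ for a given source, and how many rounds are needed to reach them?}

For binary sources we compute both quantities. When the source has full support, either one message is optimal at every rate, or no finite number of rounds is optimal at any rate in $(0,R_{SK}]$. The first case includes the conjecture of \cite{LCV}. The second shows that Tyagi's formula cannot be truncated at any finite $r$, even for one fixed pair of bits. For arbitrary alphabets we do not obtain a single-letter expression. We prove instead an explicit $O(r^{-1}\log r)$ bound on the error made by stopping at $r$ rounds.

Several ideas come from interactive function computation. The method of separately concave majorants is due to Ma and Ishwar \cite{MI}, and was brought to SK generation in \cite{LCV}. Our protocol of many small steps is modeled on the protocols for the AND function in \cite{MI} and in Braverman, Garg, Pankratov and Weinstein \cite{BGPW}. The latter paper proves a $\Theta(r^{-2})$ law for AND by accounting for the information wasted in each step, and we do the same. The new ingredient is a curve on which the protocol stops, together with the inequality that proves this curve optimal.

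For general alphabets, the closest result is that of Braverman and Schneider \cite{BS}. They show that $(N/\epsilon)^{O(N)}$ rounds, with $N=|\cX||\cY|$, suffice to approach the information complexity of a function within $\epsilon$. Our bound for SK generation is nearly linear in $1/\epsilon$ and in the smaller alphabet size. Its proof borrows a smoothing idea from error estimates in stochastic control \cite{Kry,BJ}.

Section \ref{s:def} fixes the model and quotes the two earlier results that we use. Section \ref{s:walk} relates protocols to concave functions. Section \ref{s:main} contains the main results, and Section \ref{s:rounds} decides when finitely many rounds suffice. The last section treats sources with a zero entry and lists what remains open.

\noindent{\it Notation.} Logarithms are natural unless a base is shown, $U^i=(U_1,\dots,U_i)$, and subscripts $u,v$ on a function denote partial derivatives. We put
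\[
\phi(z)=\tfrac12\big[(1+z)\ln(1+z)+(1-z)\ln(1-z)\big],\qquad \phi'(z)=\ath z .
\]

\section{Interactive Communication and Secret Keys}\label{s:def}
\begin{definition}
In an $r$-round protocol the terminals observe $X^n$ and $Y^n$, may randomize privately, and send $r$ public messages in turn, beginning with terminal $\cX$. Each then outputs a key. A key rate $R$ is achievable at communication rate $\rho$ if there are such protocols for which, as $n\to\infty$, the messages have total rate at most $\rho+o(1)$, the keys have rate at least $R-o(1)$, and the keys are within variational distance $o(1)$ of a common uniform key independent of the messages. The largest such $R$ is $C_r(\rho)$. With no bound on the number of rounds it is $C(\rho)$. Finally,
\[
R^r_{SK}=\min\{\rho: C_r(\rho)=I(X\wedge Y)\},\qquad R_{SK}=\lim_{r\to\infty}R_{SK}^r .
\]
\end{definition}

\begin{definition}
An \emph{$r$-chain} is a sequence $U^r$ of finite-valued rvs with $U_i\mc X,U^{i-1}\mc Y$ for odd $i$ and $U_i\mc Y,U^{i-1}\mc X$ for even $i$. Its values are called transcripts. We put
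\[
S=I(X,Y\wedge U^r),\qquad K=I(X\wedge Y)-I(X\wedge Y\mid U^r).
\]
\end{definition}
For fixed $r$, the set of pairs $(S,K)$ is convex by time sharing, and compact by the support lemma \cite[Lemma 15.4]{CK}.

\begin{theorem}[{\cite[Theorem 1]{LCV}}]\label{t:LCV}
$C_r(\rho)$ is the maximum of $K$ over $r$-chains with $S-K\le\rho$. For $\rho>0$, $C(\rho)=\lim_r C_r(\rho)$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3 and 4]{Tya}}]\label{t:Tya}
$R^r_{SK}=CI_i^r(X;Y)-I(X\wedge Y)$, where $CI_i^r(X;Y)$ is the minimum of $S$ over $r$-chains with $X\mc U^r\mc Y$.
\end{theorem}
Tyagi works with weak secrecy and without randomization. The two theorems show that this does not change $R_{SK}^r$.

For $0<s<1$ define, with suprema over $r$-chains,
\begin{align*}
J_s^r&=\sup\big[sH(X,Y\mid U^r)-I(X\wedge Y\mid U^r)\big],\\
J_\circ^r&=\sup\big\{H(X,Y\mid U^r):\ X\mc U^r\mc Y\big\}.
\end{align*}
We call the quantity being maximized the \emph{payoff}, and write $J_s,J_\circ$ for the increasing limits as $r\to\infty$. A chain maximizes $K-\lambda(S-K)$ exactly when it maximizes the payoff for $s=\lambda/(1+\lambda)$. So the two theorems and convex duality give, for $\rho>0$,
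\begin{align}
R_{SK}&=H(X\mid Y)+H(Y\mid X)-J_\circ,\label{e:RJ}\\
C(\rho)&=\inf_{0<s<1}\frac{s\rho+I(X\wedge Y)-sH(X,Y)+J_s}{1-s}.\label{e:CJ}
\end{align}
The same identities hold for each finite $r$.

\section{Relation between Protocols and Concave Functions}\label{s:walk}
The conditional probability of a partial transcript given $(x,y)$ factors as $f(x)g(y)$. A message from terminal $\cX$ splits $f$ into a sum of nonnegative functions and leaves $g$ unchanged, and every such splitting is a possible message. The same holds for terminal $\cY$ and $g$.

A binary source of full support, with values labeled $\pm1$, has a unique representation
\begin{equation}\label{e:P}
P_{\theta,u,v}(x,y)=\frac{(1+\theta xy)(1+ux)(1+vy)}{4W},\qquad W=1+\theta uv,
\end{equation}
with $\theta,u,v\in(-1,1)$. To see this, expand $\ln P$ in $1,x,y,xy$. The rvs are dependent iff $\theta\ne0$, which we assume. The channel $P_{Y|X}$ is a BSC iff $v=0$, and $P_{X|Y}$ is a BSC iff $u=0$. By relabeling symbols and exchanging terminals we can arrange $0\le v\le u$, with $\theta$ of either sign.

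For $(u,v)\in[-1,1]^2$, with entropies evaluated under $P_{\theta,u,v}$, put
\[
\Psi(u,v)=W\big[sH(X,Y)-I(X\wedge Y)\big],\qquad \Psi^\circ(u,v)=W\,H(X,Y).
\]
Both functions are continuous, and both are invariant under
\begin{equation}\label{e:sym}
(\theta,u,v)\mapsto(\theta,v,u),\qquad(\theta,u,v)\mapsto(-\theta,-u,v),\qquad(\theta,u,v)\mapsto(-\theta,u,-v).
\end{equation}

An \emph{$r$-walk} is a martingale $(u_i,v_i)_{0\le i\le r}$ in $[-1,1]^2$, on a finite probability space, in which only the first coordinate moves at odd steps and only the second at even steps. Apply the conditional laws of a chain to \emph{independent} inputs with means $u$ and $v$. The conditional means of the inputs then form a walk from $(u,v)$, and every walk arises in this way. Under the true source $P_{\theta,u,v}$, the probability of each transcript is multiplied by $W(u_r,v_r)/W(u,v)$, and the posterior is $P_{\theta,u_r,v_r}$. This posterior is a product iff $(u_r,v_r)$ is on the boundary of the square. Hence
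\begin{equation}\label{e:walk}
WJ_s^r=\sup\E\,\Psi(u_r,v_r),\qquad WJ^r_\circ=\sup\E\,\Psi^\circ(u_r,v_r),
\end{equation}
where in the second supremum the walk must end on the boundary.

If $V$ is concave in each variable, then every step of a walk has a nonnegative \emph{loss}, namely the conditional expected decrease of $V$. So any such $V\ge\Psi$ bounds $WJ_s$ from above. To measure losses we use Taylor's formula: if $\E u'=u$, then
\begin{equation}\label{e:green}
\E\varphi(u')-\varphi(u)=\int p(z)\,d\varphi'(z),\qquad p(z)=\E(u'-z)_+-(u-z)_+ .
\end{equation}
Here $0\le p\le1$, and $p$ is $1$-Lipschitz and vanishes outside the convex hull of the values of $u'$.

\section{Main Results}\label{s:main}
The first result uses the following functions of $(u,v)$; the last one is defined for $v<u$:
\begin{gather*}
c=\theta\sqrt{\frac{(1-u^2)(1-v^2)}{(1-\theta^2u^2)(1-\theta^2v^2)}},\qquad
\Delta=\ath u-\ath v,\qquad M=\ath\theta u-\ath\theta v,\\
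\Xi=(1-\theta)\frac{M+s\Delta}{u-v}-\frac{(1-s)\theta}{W}.
\end{gather*}

\begin{theorem}\label{t:bin}
Let $(X,Y)\sim P_{\theta,u,v}$, with $0<|\theta|<1$ and $0\le v\le u<1$.

(a) The least communication rate that attains the SK capacity is
\begin{equation}\label{e:RSK}
R_{SK}=H(X\mid Y)+H(Y\mid X)+\E\ln\frac{1+\theta XY}{2}
+\frac{1-\theta^2}{1+\theta uv}\int_0^v\frac{(u-z)(v-z)\,dz}{(1-z)^2(1+z)(1+\theta z)} .
\end{equation}

(b) The tradeoff $C(\rho)$ is given by (\ref{e:CJ}) with $J_s=V(u,v)/W$, where $V$ is as follows. If $s\ge\theta^2$, then $V=\Psi$. If $0<s<\theta^2$, let $t\in(0,1)$ be the unique solution of $\theta\ath\theta t=s\ath t$, and let $b$ solve
\begin{equation}\label{e:ode}
b'(z)=-\frac{(1-b^2)\,W\,\Xi}{(1-\theta^2z^2)(s-c^2)},\qquad b(0)=t,
\end{equation}
with $W,\Xi,c$ evaluated at $(b(z),z)$, up to the point $v^*<1$ at which $b(z)-z$ reaches $0$. Then
\begin{equation}\label{e:V}
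V(u,v)=\begin{cases}\Psi(b(v),v)+(u-b(v))\,\Psi_u(b(v),v),& v<v^*\text{ and }u<b(v),\\ \Psi(u,v),&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{remark*}
The integrand in (\ref{e:RSK}) is rational, so the formula is elementary. In the protocol that approaches these rates, the terminal with the larger coordinate either pushes it out to the curve $b$, which ends the discussion, or brings it just below the other coordinate.
\end{remark*}

The next result holds for all finite alphabets.

\begin{theorem}\label{t:gen}
Let $N=|\cX||\cY|$, $m=\min\{|\cX|,|\cY|\}\ge2$, and
\[
\varepsilon_r=\frac{450\,m\,(\log_2m)\ln(Nr)}{r}.
\]
For every source, every $r\ge1$ and every $\rho>0$,
\[
0\le R_{SK}^r-R_{SK}\le\varepsilon_r,\qquad
0\le C(\rho)-C_r(\rho)\le\Big(1+\frac{I(X\wedge Y)}{\rho}\Big)\varepsilon_r .
\]
\end{theorem}

\begin{remark*}
The support lemma bounds the alphabets of $U^r$ explicitly, and the condition $X\mc U^r\mc Y$ restricts only the supports of the factors $f,g$. So for a rational pmf, $R^r_{SK}$ and $C_r(\rho)$ can be approximated by a finite search. Theorem \ref{t:gen} therefore makes $R_{SK}$ and $C(\rho)$ computable to any prescribed accuracy.
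\end{remark*}

Theorem \ref{t:bin} rests on two lemmas, which are proved in the Appendix.

\begin{lemma}\label{l:der}
In the open square, $\Psi(u,0)=\phi(\theta u)-s\phi(u)+\Psi(0,0)$ and
\[
\Psi_{uu}=-\frac{(1-\theta^2v^2)(s-c^2)}{W(1-u^2)},\qquad
\Psi_{vv}=-\frac{(1-\theta^2u^2)(s-c^2)}{W(1-v^2)}.
\]
For $v<u$, $\ \Xi=\dfrac{\Psi_v-\Psi_u}{u-v}-\Psi_{uv}$.
\end{lemma}

Thus (\ref{e:ode}) reads $b'=\Xi/\Psi_{uu}$. Note that $c^2$ is strictly decreasing in $|u|$ and in $|v|$, and equals $\theta^2$ at the origin. For $s<\theta^2$, the function $\Psi(\cdot,0)$ on $[0,1)$ starts with slope $0$, is first convex and then concave, and has slope tending to $-\infty$. So $t$ is its unique maximizer, and $s>c^2$ at $(t,0)$.

\begin{lemma}\label{l:curve}
Let $0<s<\theta^2$. There is $v^*\in(0,1)$ such that (\ref{e:ode}) has a smooth solution on $[0,v^*)$ with $b(z)>z$, $\sup b<1$, and $b(z)\to v^*$ as $z\to v^*$. At every point $(b(z),z)$,
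\begin{equation}\label{e:key}
s>c^2\qquad\text{and}\qquad \Xi^2<\Psi_{uu}\Psi_{vv}.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{t:bin}}
We begin with (b). If $s\ge\theta^2$, Lemma \ref{l:der} shows that $\Psi$ is strictly concave in each variable, so the constant walk is optimal in (\ref{e:walk}). Let $s<\theta^2$. Define $V$ on the sector $0\le v\le u\le1$ by (\ref{e:V}), for both signs of $\theta$, and extend it to the square by (\ref{e:sym}). This is consistent on the axes, where $V(u,0)=\Psi(\max\{|u|,t\},0)$ does not depend on the sign of $\theta$. In view of (\ref{e:walk}), part (b) follows from Claims 1--3 below.

Put $k(v)=\Psi_u(b(v),v)$. By (\ref{e:ode}) and Lemma \ref{l:der}, along the curve,
\begin{equation}\label{e:k1}
k'=\Xi+\Psi_{uv},\qquad (b-v)k'=\Psi_v-k .
\end{equation}
Differentiating the second identity and using (\ref{e:key}) gives
\begin{equation}\label{e:k2}
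(b-v)k''=\Psi_{vv}-\Xi^2/\Psi_{uu}<0 .
\end{equation}
Differentiating (\ref{e:V}) and using (\ref{e:k1}), we find for $v\le u\le b(v)$ that
\begin{equation}\label{e:grad}
V_u=k(v),\qquad V_v=k(v)+(u-v)k'(v),\qquad V_{vv}=(u-v)k''(v),
\end{equation}
where the last derivative is taken within this region. Also $k(0)=0$, and $k'(0)=\Psi_v(t,0)/t$ changes sign with $\theta$.

\medskip\noindent\textbf{Claim 1:} $V$ is continuous and concave in each variable. For $0<|v|<1$, the function $V(\cdot,v)$ is strictly concave except on the segments $\{(u,v):v\le u\le b(v)\}$ and their images under (\ref{e:sym}).

\noindent\emph{Proof.} First, $V$ is continuously differentiable in the open square. On the curve, (\ref{e:k1}) and (\ref{e:grad}) show that the gradient of $V$ equals that of $\Psi$. This extends to the tip $(v^*,v^*)$, because $|(u-v)k'|\le|\Psi_v-\Psi_u|(b(v),v)\to0$ there. On the diagonal $V_u=V_v$, so the reflection in the diagonal is differentiable. On the segment $v=0$, $0\le u\le t$, we have $V_v=uk'(0)$. This is odd in $\theta$, so the reflection in the axis is differentiable too. Near the boundary of the square, $V=\Psi$.

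It remains to check signs within the sector. Where the first line of (\ref{e:V}) applies, $V_{uu}=0$, and $V_{vv}<0$ for $u>v$. At all other points of the sector inside the open square, except possibly the tip, (\ref{e:key}) and the monotonicity of $c^2$ give $s>c^2$. Hence $\Psi_{uu},\Psi_{vv}<0$ there. The gradient of $V$ is locally Lipschitz away from the tip and its images, so these signs prove the claim in the open square. Concavity along the edges follows by continuity.

\medskip\noindent\textbf{Claim 2:} $V\ge\Psi$, with strict inequality for $0\le v<v^*$, $v\le u<b(v)$.

\noindent\emph{Proof.} Fix $v<v^*$ and let $Q(x)=V(x,v)-\Psi(x,v)$ on $[v,b(v)]$. Both $Q$ and $Q'$ vanish at $b(v)$. The sign of $Q''$ is that of $s-c^2$, which increases with $x$ and is positive at $b(v)$. So $Q'$ is negative just to the left of $b(v)$ and changes sign at most once. Consequently:
\begin{enumerate}
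\item[(i)] if $Q(v)>0$, then $Q>0$ on $[v,b(v))$;
\item[(ii)] if $Q'(v)\le0$, then $Q(v)>0$.
\end{enumerate}
The function $v\mapsto V(v,v)-\Psi(v,v)$ is positive at $0$, and by symmetry its derivative is $2Q'(v)$. At a first zero in $(0,v^*)$ this derivative would be nonpositive, contradicting (ii). So the function is positive on $[0,v^*)$, and (i) completes the proof.

\medskip\noindent\textbf{Claim 3:} From every $(u,v)$ in the sector there are $r$-walks with $\E\Psi(u_r,v_r)\ge V(u,v)-O(r^{-2})$.

\noindent\emph{Proof.} If $V(u,v)=\Psi(u,v)$, the walk stays put. If $v=0$ and $u<t$, one step to $(\pm t,0)$ has no loss. Otherwise $0<v\le u<b(v)$. Take an integer $q$ so large that $d=v/q\le\min_{0\le z\le v}(b(z)-z)$, and put $z_j=v-jd$.

At stage $j=0,\dots,q-1$, one coordinate equals $z_j$ and the other lies in $[z_j,b(z_j)]$. Move the latter either to $b(z_j)$, and stop, or to $z_{j+1}$, with the probabilities that preserve its mean. In the second case the next stage applies with the coordinates exchanged, since $z_j\le b(z_{j+1})$. After the last stage one coordinate is $0$, and we move the other to $\pm t$ without loss. The walk always ends where $V=\Psi$.

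In stage $j$, the function $V$ is affine in the moving coordinate on $[z_j,b(z_j)]$. On $[z_{j+1},z_j]$ its second derivative has magnitude at most $d\max_{[0,v]}|k''|$ by (\ref{e:grad}), and there $p\le d$. By (\ref{e:green}) the stage loses at most $d^3\max_{[0,v]}|k''|$. The $q+1$ steps together lose $O(q^{-2})$.

\medskip
We turn to (a). Let $\beta(v)=\Psi^\circ(1,v)$. Direct differentiation gives
\[
\beta''(v)=-\frac{1-\theta^2}{(1+\theta v)(1-v^2)},\qquad
\beta(0)+uv\beta'(0)=-W\,\E\ln\frac{1+\theta XY}2,
\]
where the expectation is under $P_{\theta,u,v}$. On the sector define
\[
V^\circ(u,v)=\beta(0)+uv\beta'(0)+\int_0^v\frac{(u-z)(v-z)}{1-z}\,\beta''(z)\,dz,
\]
and extend by (\ref{e:sym}). This function is continuous, and by Taylor's formula it equals $\Psi^\circ$ on the boundary of the square. It satisfies (\ref{e:grad}) with
\begin{equation}\label{e:k0}
k(v)=v\beta'(0)+\int_0^v\frac{v-z}{1-z}\,\beta''(z)\,dz,\qquad
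k''(v)=\frac{\beta''(v)}{1-v}\le-\frac{1-\theta^2}2 .
\end{equation}
Again $k(0)=0$ and $k'(0)$ is odd in $\theta$. So the checks on the diagonal and the axes in Claim 1 apply, and $V^\circ$ is concave in each variable. The construction in Claim 3 applies with $b\equiv t=1$, and its walks end on the boundary. Therefore
\begin{equation}\label{e:J0}
WJ_\circ=V^\circ(u,v),\qquad J_\circ-J^r_\circ=O(r^{-2}),
\end{equation}
and (\ref{e:RJ}) gives (\ref{e:RSK}).\qed

\subsection{Proof of Theorem \ref{t:gen}}
Fix one of the payoffs, and write $J$ for $J_s$ or $J_\circ$. Let $A_j(P)$ and $B_j(P)$ be the best $j$-round payoffs for the pmf $P$ when terminal $\cX$, respectively $\cY$, speaks first. Both increase to $J(P)$, and for $j\ge1$
\[
0\le A_j\le B_{j+1}\le A_{j+2}\le J\le\ln N,\qquad B_j\ge0 .
\]
The lower bounds hold because the first speaker can announce its input. Put
\[
e_r=\sup_P\big[J(P)-\min\{A_r(P),B_r(P)\}\big],
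\]
with the supremum over all pmfs on $\cX\times\cY$. By symmetry we may assume $|\cY|=m$. Then $e_1\le\ln N$. Also $e_r\le\ln m$ for $r\ge2$, since terminal $\cY$ can announce $Y$. We shall bound $e_{3r}$ in terms of $e_r$.

Fix $P$. For nonnegative functions $f,g$ let $Z(f,g)=\sum_{x,y}P(x,y)f(x)g(y)$, and put
\[
A_j(f,g)=Z(f,g)\,A_j\big(Pfg/Z(f,g)\big),
\]
with value $0$ if $Z=0$. Define $B_j(f,g)$ likewise. These functions are homogeneous of degree one in each argument. Moreover $A_j$ is superadditive, hence concave, in $f$, because a splitting of $f$ can be made part of the first message. Similarly $B_j$ is concave in $g$. Let
\[
F=\frac1r\sum_{i=0}^{r-1}A_{r+2i},\qquad G=\frac1r\sum_{i=0}^{r-1}B_{r+2i+1},\qquad \delta=\frac{e_r}r .
\]
Then $F$ is concave in $f$, $G$ is concave in $g$, and by telescoping
\begin{equation}\label{e:FG}
0\le G-F\le (A_{3r}-A_r)/r\le\delta Z .
\end{equation}

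Let $0<\eta\le1$, let $(\xi_y)_{y\in\cY}$ be independent standard Gaussians, and put $\zeta_y=e^{\eta\xi_y-\eta^2/2}$. For $g>0$ write $\tilde F(f,g)=\E F(f,g\zeta)$ and $\tilde G(f,g)=\E G(f,g\zeta)$. The integrands are measurable, since $A_j$ and $B_j$ are suprema of continuous functions of $g>0$.

\medskip\noindent\textbf{Claim 1:} $G-\frac12\eta^2Z\le\tilde G\le G$.

\noindent\emph{Proof.} The upper bound is Jensen's inequality. For the lower bound, let $(X,Y)\sim Pfg/Z$ and $T=(\xi_y+\eta\mathbf 1\{Y=y\})_{y\in\cY}$. Given $Y=y$, the density of $T$ with respect to the standard Gaussian law is $e^{\eta T_y-\eta^2/2}$. Hence $\E B_j(f,g\zeta)=Z\,\E B_j(P_{XY|T})$ and $I(T\wedge Y)\le\eta^2/2$. Use the same protocol, with transcript $U$, for every value of $T$. Since $T\mc Y\mc X,U$,
\[
I(X\wedge Y\mid U,T)\le I(X\wedge Y\mid U),\qquad H(X,Y\mid U,T)\ge H(X,Y\mid U)-\eta^2/2 .
\]
So conditional independence is preserved, and either payoff falls by at most $\eta^2/2$.

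\medskip\noindent\textbf{Claim 2:} Let
\[
\Pi(f,g)=Z(f,g)\sum_y\ln\frac{g(y)Z(f,1)}{Z(f,g)},
\]
with $\Pi=0$ when $Z=0$. Then $\Phi=\tilde F+3\delta\eta^{-2}\Pi$ is homogeneous of degree one and concave in each of $f\ge0$ and $g>0$.

\noindent\emph{Proof.} Homogeneity is clear. As a function of $f$, $\tilde F$ is concave, and $\Pi$ is a linear function minus $mZ(f,g)\ln[Z(f,g)/Z(f,1)]$. So $\Pi$ is concave in $f$ by the log-sum inequality.

For concavity in $g$, put $D=G-F$ and $\tilde D=\tilde G-\tilde F$. Since $\tilde G$ is concave in $g$, it suffices to treat the smooth function $-\tilde D+3\delta\eta^{-2}\Pi$. We differentiate along $g(1+\sigma w)$ at $\sigma=0$. By homogeneity the Hessian annihilates $g$, so we may assume $Z(f,gw)=0$. Then $\Pi''=-Z\|w\|^2$, where $\|\cdot\|$ is the Euclidean norm.

With $\mu_y=\eta^{-1}\ln(1+\sigma w_y)$, a Gaussian change of measure gives
\[
\tilde D(f,g(1+\sigma w))=\E\big[D(f,g\zeta)\,e^{\langle\mu,\xi\rangle-\|\mu\|^2/2}\big].
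\]
Therefore
\[
-\tilde D''=\E\Big[D(f,g\zeta)\Big(\frac{\|w\|^2-\langle w,\xi\rangle^2}{\eta^2}+\frac1\eta\sum_yw_y^2\xi_y\Big)\Big]
\le\delta Z\|w\|^2\Big(\frac1{\eta^2}+\frac{\sqrt2}\eta\Big)\le\frac{3\delta}{\eta^2}Z\|w\|^2 .
\]
Here we used (\ref{e:FG}) and $\E[\zeta_{y'}|\xi_y|]\le\sqrt{1+\eta^2}$ for all $y,y'$. This proves the claim.

\medskip\noindent\textbf{Claim 3:} For $0<\epsilon<1$,
\begin{equation}\label{e:rec}
e_{3r}\le\epsilon\ln N+\delta+\frac{\eta^2}2+\frac{3\delta m}{\eta^2}\ln\frac m\epsilon .
\end{equation}

\noindent\emph{Proof.} Take a chain of any length, with $X\mc U\mc Y$ if $J=J_\circ$. Let $f_\tau,g_\tau$ be the factors of its transcripts, omitting those with $g_\tau=0$. Replace every factor $g$, at every stage, by $g^\epsilon=(1-\epsilon)g+\epsilon\bar g$, where the constant $\bar g$ is the arithmetic mean of $g$. This map is linear and fixes $1$, so it preserves all splittings. By Claim 2 and the bilinearity of $Z$,
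\[
\Phi(1,1)\ge\sum_\tau\Phi(f_\tau,g^\epsilon_\tau),\qquad\sum_\tau Z(f_\tau,g_\tau^\epsilon)=1 .
\]
Since $\min g^\epsilon\ge(\epsilon/m)\max g^\epsilon$, we have $\Pi(f,g^\epsilon)\ge-m\ln(m/\epsilon)\,Z(f,g^\epsilon)$. By (\ref{e:FG}), Claim 1, and the superadditivity and nonnegativity of $G$,
\[
\tilde F(f,g^\epsilon)\ge(1-\epsilon)G(f,g)-(\delta+\eta^2/2)Z(f,g^\epsilon).
\]
The sum $\sum_\tau G(f_\tau,g_\tau)$ is at least the payoff of the chain, because all further messages may be empty. On the other side, $\Pi(1,1)=0$, so
\[
\Phi(1,1)\le G(1,1)\le\min\{A_{3r}(P),B_{3r}(P)\}.
\]
Taking suprema over chains and over $P$ proves the claim.

\medskip
Let $a_r=m\ln(Nr)/r$, so that $a_r\ge1/r$ and $a_{3r}\ge a_r/3$. We show by induction that $e_r\le150\,a_r\log_2m$ when $r$ is a power of $3$. This holds for $r=1$. If $a_r>1/36$, the bound for $3r$ follows from $e_{3r}\le\ln m$. Otherwise take $\eta^2=36a_r$ and $\epsilon=1/(Nr)$. Then $m\ln(m/\epsilon)\le2ra_r$, and (\ref{e:rec}) gives
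\[
e_{3r}\le a_r+\frac{e_r}{36}+18a_r+\frac{e_r}6\le19a_r+\frac{e_r}5\le49\,a_r\log_2m\le150\,a_{3r}\log_2m .
\]
As $e_r$ is nonincreasing, $e_r\le\varepsilon_r$ for every $r$.

The bound on $R^r_{SK}$ now follows from (\ref{e:RJ}). For the other bound, let $L_s$ be the fraction in (\ref{e:CJ}) with $J^r_s$ in place of $J_s$. The empty chain shows that $L_s\ge s\rho/(1-s)$. Hence
\[
C(\rho)\le L_s+\frac{\varepsilon_r}{1-s}\le L_s+\Big(1+\frac{L_s}\rho\Big)\varepsilon_r .
\]
Take the infimum over $s$ and use $C_r(\rho)\le I(X\wedge Y)$.\qed

\section{Do finitely many rounds suffice?}\label{s:rounds}
For binary sources of full support, the answer depends only on whether one of the conditional laws is a BSC.

\begin{theorem}\label{t:rounds}
Let $(X,Y)\sim P_{\theta,u,v}$, with $0<|\theta|<1$ and $0\le v\le u<1$.

(a) If $v=0$, then one message from terminal $\cX$ attains $C(\rho)$ for every $\rho>0$.

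(b) If $v>0$, then, whichever terminal starts, $C_r(\rho)<C(\rho)$ for all finite $r$ and all $0<\rho\le R_{SK}$. Moreover, for a constant $c_1$ depending on the source and all $r\ge1$,
\begin{equation}\label{e:r2}
\frac{(1-\theta^2)(1-u)^3v^6}{1536\,r^2}\le R^r_{SK}-R_{SK}\le\frac{c_1}{r^2}.
\end{equation}
\end{theorem}

\subsection{Binary symmetric channels}
\noindent\emph{Proof of (a).} Let $u<t<1$. The one-step walk from $(u,0)$ to $(\pm t,0)$ has
\[
S=\phi(t)-\phi(u),\qquad K=\phi(\theta t)-\phi(\theta u).
\]
Put $s=\theta\ath(\theta t)/\ath t$, which lies in $(0,\theta^2)$. By Theorem \ref{t:bin}(b), this walk maximizes $K-sS$ among chains of all lengths. So $C(S-K)=K$. As $t$ varies, $S-K$ takes every value in $(0,H(X\mid Y))$. For larger $\rho$, the chain $U_1=X$ attains the SK capacity.\qed

\medskip
In particular, consider the binary symmetric source with crossover probability $\delta$. Let $h$ be the binary entropy function and $\alpha*\delta=\alpha(1-\delta)+\delta(1-\alpha)$. With arbitrary interaction,
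\[
C\big(h(\alpha*\delta)-h(\alpha)\big)=\ln2-h(\alpha*\delta),\qquad 0\le\alpha<\tfrac12 .
\]
This is the one-way curve, as conjectured in \cite{LCV}.

\subsection{Sources that need infinitely many rounds}
\noindent\emph{Proof of (b).} The upper bound in (\ref{e:r2}) follows from (\ref{e:J0}); changing the first speaker costs at most one round.

For the lower bound we compare $V^\circ$ with the function
\[
\Lambda(x,y)=\big(1-\max\{|x|,|y|\}\big)\min\{|x|,|y|\}^2,
\]
which vanishes on the boundary of the square. Consider a step of a walk in which the stationary coordinate has absolute value $y\in(0,1)$. (If $y\in\{0,1\}$, then $\Lambda$ does not change.) Let $p$ be as in (\ref{e:green}), and let $p_0=\max\{p(y),p(-y)\}$.

In the moving coordinate, $\Lambda$ is convex apart from kinks at $\pm y$, where its slope drops by at most $2y$. So its expected decrease is at most $4yp_0$. By (\ref{e:grad}) and (\ref{e:k0}), the second derivative of $V^\circ$ at $x\in(-y,y)$ is at most $-c_0(y-|x|)$, where $c_0=(1-\theta^2)/2$. Since $p$ is $1$-Lipschitz and $yp_0\le\min\{y,p_0\}$, the loss $l$ of the step satisfies
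\[
l\ge c_0\int_0^{yp_0}(yp_0-z)z\,dz=\frac{c_0}6(yp_0)^3 .
\]
Thus $\Lambda$ decreases in expectation by at most $4(6l/c_0)^{1/3}$.

Sum this over the steps of an $r$-walk that ends on the boundary, and apply Jensen's inequality. If $L=V^\circ(u,v)-\E\Psi^\circ(u_r,v_r)$ is the total loss, we get
\[
(1-u)v^2=\Lambda(u,v)\le4r^{2/3}(6L/c_0)^{1/3}.
\]
Since $W\le2$, the lower bound follows from (\ref{e:RJ}) and (\ref{e:walk}).

Now suppose that $C_r(\rho)=C(\rho)$ for some $0<\rho\le R_{SK}$. Take an $r$-chain attaining $C_r(\rho)$. Its walk is not constant, since $C(\rho)>0$ by time sharing. Let $\lambda\ge0$ be the slope of a supporting line of $C$ at $\rho$. If $\lambda=0$, then $C(\rho)=I(X\wedge Y)$, so $R^r_{SK}\le R_{SK}$, contradicting (\ref{e:r2}). So $\lambda>0$, and the chain attains $J_s$ for $s=\lambda/(1+\lambda)$. Every step of its walk therefore has zero loss with respect to $V$, and the walk ends where $V=\Psi$.

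A nonconstant step has zero loss only if it starts in the interior of a segment on which $V$ is affine, and stays in that segment. By Claim 1 in the proof of Theorem \ref{t:bin}, the first such step forces $s<\theta^2$, $v<v^*$ and $v<u<b(v)$. Consider the set $\{(x,v):v\le x<b(v)\}$. From any point of this set, a step of zero loss cannot move the second coordinate, and it keeps the first in $[v,b(v)]$. Since the step preserves the mean, it remains in the set with positive probability. So the walk ends in the set with positive probability. There $V>\Psi$ by Claim 2 of the same proof, a contradiction.\qed

\section{Discussion}
\subsection{Binary sources with a zero entry}
Theorem \ref{t:bin} also determines $R_{SK}$ and $C(\rho)$ for dependent binary sources without full support, by continuity. Indeed, the payoff of a fixed protocol is a combination of conditional entropies. It is therefore continuous in $P$, with a modulus that does not depend on the protocol \cite{AF}. Moreover, if $\det P\neq0$, then $X\mc U^r\mc Y$ holds iff $f$ or $g$ has a zero for every transcript, and this condition does not involve $P$. So $J_s$ and $J_\circ$ are continuous on the dependent binary pmfs.

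For example, suppose that $P(-1,-1)=0$, $P(1,1)=p$, $P(-1,1)=p\alpha$ and $P(1,-1)=p\beta$, with $0<\alpha\le\beta$. In (\ref{e:RSK}) put $1+\theta=2\epsilon$, $1-u=2\epsilon\alpha$ and $1-v=2\epsilon\beta$, and let $\epsilon\to0$. This gives
\[
R_{SK}=H(X\mid Y)+H(Y\mid X)-p\big[(1+\alpha)(1+\beta)\ln(1+\beta)-(\alpha+\beta+\alpha\beta)\ln\beta-\alpha\big].
\]
For the uniform distribution on three pairs, $R_{SK}=\frac13$ nat, whereas one message needs $\frac23\ln2\approx0.462$ nat. Theorem \ref{t:rounds} is proved only for full support.

\subsection{Larger alphabets}
By Theorems \ref{t:gen} and \ref{t:rounds}, the worst case of $R^r_{SK}-R_{SK}$ over sources on fixed alphabets lies between constant multiples of $r^{-2}$ and $r^{-1}\log r$. We do not know whether the exponent $2$ is correct beyond binary sources. We also have no closed form for $R_{SK}$ on larger alphabets. By Theorem \ref{t:rounds}, such a formula cannot come from a bound on the number of rounds.

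\section*{Appendix}
\noindent{\it Proof of Lemma \ref{l:der}:}

Let $\psi(z)=\frac12[(1+z)\ln(1+z)-(1-z)\ln(1-z)]$. Write $\equiv$ for equality up to a linear combination of $1$ and $uv$. The marginal of $X$ under (\ref{e:P}) is $(1+ux)(1+\theta vx)/(2W)$. Expanding the logarithms gives
\begin{align*}
WH(X,Y)&\equiv W\ln W-\phi(u)-\phi(v)-\theta v\psi(u)-\theta u\psi(v),\\
WH(X)&\equiv W\ln W-\phi(u)-\phi(\theta v)-\theta v\psi(u)-u\psi(\theta v),
\end{align*}
and symmetrically for $WH(Y)$. Put $\gamma(z)=\phi(\theta z)-s\phi(z)$ and $\kappa(z)=\psi(\theta z)-s\theta\psi(z)$. Then
\[
\Psi\equiv\gamma(u)+\gamma(v)+v\kappa(u)+u\kappa(v)-(1-s)W\ln W .
\]
This gives the formula for $\Psi(u,0)$. Terms in $1$ and $uv$ do not affect the other assertions.

Since $\phi''=1/(1-z^2)$ and $\psi''=-z\phi''$, we have $\kappa''(z)=-\theta z\gamma''(z)$. Hence
\begin{align*}
\Psi_{uu}&=(1-\theta uv)\Big[\frac{\theta^2}{1-\theta^2u^2}-\frac s{1-u^2}-\frac{(1-s)\theta^2v^2}{1-\theta^2u^2v^2}\Big]\\
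&=\frac1W\Big[\frac{\theta^2(1-v^2)}{1-\theta^2u^2}-\frac{s(1-\theta^2v^2)}{1-u^2}\Big],
\end{align*}
which is the stated expression. The formula for $\Psi_{vv}$ follows by symmetry. Finally,
\[
\Psi_{uv}+\frac{\Psi_u-\Psi_v}{u-v}=\frac{\pi(u)-\pi(v)}{u-v}-\frac{(1-s)\theta^2uv}W,\qquad \pi(z)=\gamma'(z)+z\kappa'(z)-\kappa(z).
\]
From $z\psi'(z)-\psi(z)=z-\ath z$ we get
\[
\pi(z)=(1-s)\theta z-(1-\theta)(\ath\theta z+s\ath z).
\]
So the right side of the previous display equals $-\Xi$.\qed

\medskip\noindent{\it Proof of Lemma \ref{l:curve}:}

Let $\Gamma=\theta(s-c^2)/(cW)$. Then $\Gamma^2=\Psi_{uu}\Psi_{vv}$, and $\Gamma$ has the sign of $s-c^2$. So (\ref{e:key}) is the statement $|\Xi|<\Gamma$.

For $-1<v<u<1$, the subtraction formulas for hyperbolic functions give
\[
\sinh M=c\sinh\Delta,\qquad\coth M-\coth\Delta=\frac{(1-\theta)W}{\theta(u-v)} .
\]
In particular $0<|M|<\Delta$, and $M$ has the sign of $\theta$. It follows that
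\[
\frac{W\Gamma}\theta=\frac sc-c,\qquad \frac{W\Xi}\theta=(\coth M-\coth\Delta)(M+s\Delta)-(1-s).
\]
Multiply by $\sinh M\sinh\Delta$, and use $s/c-c\pm(1-s)=(1\mp c)(s/c\pm1)$. We obtain
\begin{align*}
\frac{W\sinh M\sinh\Delta}\theta\,(\Gamma-\Xi)&=(\sinh\Delta-\sinh M)\,\mathcal A,&
\mathcal A&=s\sinh\Delta+\sinh M-\chi\,(s\Delta+M),\\
\frac{W\sinh M\sinh\Delta}\theta\,(\Gamma+\Xi)&=(\sinh\Delta+\sinh M)\,\mathcal B,&
\mathcal B&=s\sinh\Delta-\sinh M+\omega\,(s\Delta+M),
\end{align*}
where
\[
\chi=\frac{\cosh\frac{\Delta-M}2}{\cosh\frac{\Delta+M}2},\qquad
\omega=\frac{\sinh\frac{\Delta-M}2}{\sinh\frac{\Delta+M}2}=\frac{\tanh\frac\Delta2-\tanh\frac M2}{\tanh\frac\Delta2+\tanh\frac M2}.
\]
Thus $\Gamma-\Xi$ has the sign of $\mathcal A$, and $\Gamma+\Xi$ has the sign of $\mathcal B$.

\emph{Step 1: $\Gamma>\Xi$ whenever $v<u$.} If $M>0$, then $\chi<1$, so $\mathcal A>0$. Let $M=-L<0$. For fixed $\Delta$ and $M$, the quantity $\mathcal A$ is affine in $s$, so it suffices to check $s=0$ and $s=1$. The addition formula gives $\chi>\cosh L$. So at $s=0$,
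\[
\mathcal A=\chi L-\sinh L>L\cosh L-\sinh L>0.
\]
At $s=1$, $\mathcal A=\chi[\sinh(\Delta+M)-(\Delta+M)]>0$.

\emph{Step 2: $\Gamma>-\Xi$ at $(t,0)$.} At this point $s\Delta=\theta M$, so $\Xi=(1-\theta^2)M/t-(1-s)\theta$. Replacing $\theta$ by $-\theta$ changes the sign of $\Xi$ and leaves $t$ and $\Gamma$ unchanged. Now apply Step 1 with $-\theta$.

\emph{Step 3: $\Gamma>-\Xi$ along the solution.} The right side of (\ref{e:ode}) is smooth on the open set
\[
\mathcal O=\{(u,v):-1<v<u<1,\ \Gamma>0\},
\]
which contains $(t,0)$. Let $[0,v^*)$ be the maximal interval on which the solution stays in $\mathcal O$. Suppose that $\mathcal B$ vanishes along the solution for the first time at $z>0$. There $\Xi=-\Gamma$, so
\[
b'=\frac{\theta(1-b^2)}{c(1-\theta^2z^2)} .
\]
Let $\mu(x)=(1-x^2)/(1-\theta^2x^2)$ and $q=\sqrt{\mu(z)/\mu(b)}>1$. Using $c=\theta\sqrt{\mu(b)\mu(z)}$, we find that at this point
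\[
\Delta'=\frac{q-1}{1-z^2}>0,\qquad M'=-c\,\Delta' .
\]
After multiplying derivatives by a positive constant, which we indicate by a dot, this becomes
\[
\dot\Delta=\sinh\Delta,\qquad\dot M=-\sinh M,\qquad\text{and hence}\qquad\dot\omega=1-\omega^2 .
\]
If $M>0$, then $0<\omega<1$, and
\[
\dot{\mathcal B}=s\sinh\Delta\,(\cosh\Delta+\omega)+\sinh M\,(\cosh M-\omega)+(1-\omega^2)(s\Delta+M)>0 .
\]
If $M=-L<0$, put $\nu=1/\omega$. Then $0<\nu<e^{-L}$ and $\dot\nu=1-\nu^2$. The function
\[
\nu\mathcal B=\nu(s\sinh\Delta+\sinh L)+s\Delta-L
\]
has derivative
\[
(1-\nu^2)(s\sinh\Delta+\sinh L)+s\sinh\Delta\,(1+\nu\cosh\Delta)+\sinh L\,(1-\nu\cosh L)>0 .
\]
In both cases a function that is positive before $z$ would vanish at $z$ with positive derivative. This is impossible, so (\ref{e:key}) holds on $[0,v^*)$.

\emph{Step 4: the solution ends on the diagonal.} By (\ref{e:key}) and Lemma \ref{l:der},
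\[
|b'|<\sqrt{\Psi_{vv}/\Psi_{uu}}\le1 .
\]
So $b$ has a limit $b^*\ge v^*$ at $v^*$. For $0\le v<u$ we have
\[
\frac{\Delta}{u-v}\ge\frac{\ath u}u,\qquad \frac{|M|}{u-v}\le\frac1{1-\theta^2},\qquad W\ge1-|\theta| .
\]
Hence $\Xi>0$ for all $u$ close enough to $1$, uniformly in $v$, and there $b'<0$. Therefore $\sup b<1$ and $v^*<1$.

Suppose that $b^*>v^*$. At $(b^*,v^*)$ we have $\Gamma>\Xi$ by Step 1, and $\Gamma\ge-\Xi$ by continuity. So $\Gamma>0$ and the point lies in $\mathcal O$, which contradicts maximality. Thus $b^*=v^*$.\qed

\end{document}
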